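# Persistently wild periodic homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pardon proved that every action of a finite group on a $3$-manifold is a limit of smooth actions. We show that in high dimensions wildness cannot be removed by approximation, even if the approximating actions are allowed to have singular fixed sets. For every prime $p$ there is a homeomorphism of period $p$ of a closed $6$-manifold such that no nearby homeomorphism of period $p$ has a manifold, a polyhedron or an ENR homology manifold as its fixed set. There are such examples for every nontrivial finite group. In particular, tame actions in the sense of Quinn are not dense among topological actions.

## 1. Introduction

The fixed set of a smooth periodic map is a submanifold, and that of a simplicial periodic map is a subpolyhedron. Periodic homeomorphisms can be much worse. Bing [1] found an involution of $S^3$ which fixes a horned sphere, and Montgomery and Zippin [11] found one which fixes a wild circle. In dimension three such behavior is unstable: Pardon [12] proved that every continuous action of a finite group on a $3$-manifold is a uniform limit of smooth actions.

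It is well known that this statement fails in high dimensions. For example, there are free involutions of spheres with nonsmoothable orbit spaces, and sufficiently close free actions are conjugate (Edmonds [6]). But such actions are not wild. They belong to the class of *tame*, or homotopically stratified, actions of Quinn [13], which is the setting for the surgery theory of topological actions (see Weinberger [17]). For a group of prime order, tameness means that the fixed set is a manifold with a homotopically uniform normal structure. Larger classes are obtained by letting the fixed set be a polyhedron, or one of the exotic homology manifolds of Bryant, Ferry, Mio and Weinberger [4].

This leaves the question whether wildness itself is unstable in all dimensions. Is every action of a finite group on a closed manifold a limit of tame actions, or at least of actions from one of the larger classes? We show that it is not.

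Call a compact metric space $F$ *of finite local type* if it is a Euclidean neighborhood retract (ENR) and all the groups $H_i(F,F\setminus\{x\};\mathbb Z)$ are finitely generated. Compact manifolds, polyhedra and ENR homology manifolds are of finite local type. The condition is intrinsic, and places no restriction on how $F$ is embedded. Actions of a finite group on a closed manifold are given the uniform topology.

**Persistent Wildness Theorem 1.1.** *Let $G$ be a finite group and let $C\subseteq G$ be a subgroup of prime order $p$. Let $n\ge 6$, with $n$ even if $p$ is odd. Then there are a closed connected $n$-manifold $M$ and a nonempty open set of actions of $G$ on $M$, for none of which is the fixed set of $C$ of finite local type. This open set contains an effective action which is locally linear outside finitely many circles.*

Thus no action in the open set is a limit of locally linear actions, or of actions which are simplicial in some triangulations. Nor is it a limit of actions whose restrictions to $C$ are tame.

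The obstruction is a signature. By Smith theory, the fixed set of $C$ satisfies Poincaré duality mod $p$. If it is of finite local type, then it also satisfies duality rationally, and its signature is multiplicative in cyclic covers pulled back from a circle. We construct an action whose fixed set violates this multiplicativity in a $p$-fold cover. Since the degree of the cover is $p$, the failure is inherited by all nearby actions.

Several ingredients have a history. Wall [16] gave Poincaré complexes with nonmultiplicative signature. Matsumoto [9] used signatures depending on two variables to exclude PL spines of a $4$-manifold. The spiral compactification in Section 6 is a form of Giffen's shift-spinning, which produces wild tori in $4$-manifolds that have no PL approximations (see [5, Chapter 6]). The work of Matsumoto and Giffen is the closest precedent for our argument. To pass from a wild torus to a periodic homeomorphism of a manifold, we use a periodic version of the knot products of Kauffman and Neumann [7]. The resulting space is recognized as a manifold by a theorem of Shaneson [15].

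Sections 2 and 3 establish the obstruction and its stability. Section 4 produces a link with a prescribed polynomial, and Section 5 studies an associated hypersurface. The six-dimensional example is assembled in Section 6, and Theorem 1.1 is proved in Section 7.

## 2. Fixed sets of finite local type

This section shows that the signature of a fixed set of finite local type is multiplicative. Cohomology of compact spaces is Čech cohomology.

**Definition 2.1.** Let $Y$ have the homotopy type of a finite complex, with $H^4(Y;\mathbb Q)\cong\mathbb Q$. Then $\sigma(Y)$ denotes the absolute value of the signature of the cup product form on $H^2(Y;\mathbb Q)$.

The number $\sigma(Y)$ depends only on the rational cohomology ring.

We use two standard facts.

1. If $\mathbb Z/p$ acts on a closed manifold, orientable when $p$ is odd, then each component of the fixed set is an orientable cohomology manifold over $\mathbb F_p$ [2, Chapter V].
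2. If an ENR has the rational local homology of $\mathbb R^d$ at every point, then its orientation sheaf is locally constant, and it satisfies Poincaré duality for all local systems of rational vector spaces [3, §§V.9, V.16].

**Proposition 2.2.** *Let $Y$ be a component of a fixed set as in (1). Suppose that $Y$ is of finite local type, that $H^4(Y;\mathbb Q)\ne0$, and that $H^i(Y;\mathbb F_p)=0$ for $i>4$. If $\widetilde Y$ is a connected $m$-fold cover pulled back by a map $Y\to S^1$, then $\sigma(\widetilde Y)=m\,\sigma(Y)$.*

*Proof.* By (1), $Y$ is an orientable homology $d$-manifold over $\mathbb F_p$ for some $d$, and the hypotheses force $d=4$. The integral local homology groups are finitely generated. Hence, by the universal coefficient theorem, their localizations at $p$ are $\mathbb Z_{(p)}$ in degree $4$ and zero in the other degrees. Thus $Y$ is a rational homology $4$-manifold. It is orientable because $H^4(Y;\mathbb Q)\neq0$.

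By (2), the chain complex of the infinite cyclic cover of $Y$ is a $4$-dimensional symmetric Poincaré complex over the principal ideal domain $\mathbb R[w^{\pm1}]$. Since $2$ is invertible, this complex is cobordant to a nonsingular hermitian form on a finitely generated free module [14]. Let $A(w)$ be the matrix of the form.

For $|\omega|=1$, the signature of $A(\omega)$ is the signature of $Y$ with coefficients in the flat line bundle of holonomy $\omega$. Since $\det A(w)$ is a unit, every $A(\omega)$ is nonsingular, so this signature is independent of $\omega$. The signature of $\widetilde Y$ is the sum of these signatures over $\omega^m=1$. ∎

## 3. Fixed sets of nearby actions

We need the following form of the stability of Smith theory.

**Proposition 3.1.** *Let $T$ be a homeomorphism of a closed $n$-manifold $X$ with $T^p=\mathrm{id}$ and fixed set $F$. Suppose that there is a map from $F$ to a finite complex $P$ inducing an isomorphism on mod $p$ cohomology. If $T'$ is sufficiently close to $T$ and $(T')^p=\mathrm{id}$, then the fixed set $F'$ of $T'$ also admits such a map to $P$.*

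*Proof.* All coefficients are $\mathbb F_p$. Extend the given map over a neighborhood of $F$ in $X/T$. This gives a closed invariant neighborhood $N$ of $F$ and a $T$-invariant map $r:N\to P$.

Fix $j>\max(n,\dim P)$. Let $R$ generate a free linear action of $\mathbb Z/p$ on $S=S^{2j+1}$. For a $T$-invariant set $Y$, write $Y_T=(Y\times S)/(T\times R)$, and use the same notation for $T'$.

If $Y\supseteq F$ is closed and invariant, then $(Y\setminus F)_T$ is a bundle with fiber $S$ over a space of dimension at most $n$. Its compactly supported cohomology therefore vanishes in degrees $j$ and $j+1$. Hence the restrictions
$$H^j(X_T)\to H^j(N_T)\to H^j(F\times S/R),\qquad H^j(X_{T'})\to H^j(F'\times S/R)$$
are isomorphisms. It follows that $r$ induces an isomorphism $H^j(P\times S/R)\to H^j(N_T)$.

If $T'$ is close enough to $T$, there is a continuous family of maps $\psi_a:X\to X$, $a\in S$, as close to the identity as we wish, such that
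$$\psi_{Ra}=T\psi_a(T')^{-1}.$$
Construct it by induction over the skeleta of an invariant triangulation of $S$, extending over one simplex in each orbit. The extensions exist because $X$ is a compact ANR: a map $X\times\partial\Delta\to X$ sufficiently close to the projection extends to a map $X\times\Delta\to X$ close to the projection. The induction has only finitely many stages.

The family defines a map $\Psi:X_{T'}\to X_T$ over $S/R$. It is a homotopy equivalence on fibers, so it induces an isomorphism on cohomology.

For $T'$ close to $T$, the set $F'$ lies in any prescribed neighborhood of $F$. We may therefore assume that $F'\subseteq N$ and $\Psi(F'\times S/R)\subseteq N_T$. The isomorphisms above show that
$$F'\times S/R\longrightarrow P\times S/R,\qquad (x,[a])\longmapsto (r\psi_a(x),[a])$$
induces an isomorphism on $H^j$. This map is close, and hence homotopic, to $(r|F')\times\mathrm{id}$. Since $H^i(S/R)=\mathbb F_p$ for $0\le i\le j$, the Künneth formula shows that $r|F'$ induces an isomorphism in all degrees up to $j$. Both sides vanish in higher degrees. ∎

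## 4. A link in $S^1\times S^2$

This section constructs the link on which the example is based. The method is Levine's realization of knot polynomials by surgery [8].

From now on $q$ is a prime different from $p$, and $\Phi$ is the cyclotomic polynomial of order $pq$. Note that $\Phi(1)=1$. Put $h(z)=(z-1)\Phi(z)$ and $H(z)=c\,h(z)h(z^{-1})$. Choose the positive integer $c$ so that $H(\zeta)\ge1$ for every $q$th root of unity $\zeta\neq1$. In the ring $\Lambda=\mathbb Z[z^{\pm1},w^{\pm1}]$, with its usual involution, let
$$\lambda(z,w)=1+H(z)(w+w^{-1}-2).$$

Let $A\subseteq S^1\times B^3$ be the product of $S^1$ with a diameter of $B^3$, and let $K=\partial A$. The complements of $A$ in $S^1\times B^3$ and of $K$ in $S^1\times S^2$ are both homotopy equivalent to $T^2$. Denote the meridian of $A$ by $z$ and the class of the factor $S^1$ by $w$.

A framed knot $\gamma$ which is null-homotopic in $(S^1\times S^2)\setminus K$ lifts to the universal cover $\mathbb R^3$ of that space. It has an equivariant self-linking number
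$$\lambda_\gamma=\sum_{g\in\mathbb Z^2}\operatorname{lk}(\tilde\gamma,g\tilde\gamma^+)\,g\in\Lambda,$$
where $\tilde\gamma^+$ is the push-off given by the framing. The integer $\lambda_\gamma(1,1)$ is the framing of $\gamma$.

**Lemma 4.1.** *There is such a knot $\gamma$ with $\lambda_\gamma=\lambda$ which is a $(+1)$-framed unknot in $S^1\times S^2$.*

*Proof.* Begin with a small $(+1)$-framed unknot, so that $\lambda_\gamma=1$. Given $g\in\mathbb Z^2$, isotope $\gamma$ in the complement of $K$ until a ball meets $\gamma\cup K$ in three parallel arcs, two from $\gamma$ and one from $K$. By first pushing a finger of $\gamma$ around a loop, arrange that a crossing change between the two arcs of $\gamma$ has group element $g$.

Replace the three arcs by the Borromean braid $[\sigma_1^2,\sigma_2^2]$ or its inverse, keeping the arc of $K$ straight. The braid becomes trivial when that arc is deleted. Thus the new knot is still an unknot in $S^1\times S^2$, and we again give it framing $+1$.

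In the complement of $K$, the new knot differs from the old one by two crossing changes of opposite sign, with group elements $g$ and $gz^{\pm1}$. It is therefore still null-homotopic. The self-linking number changes by $a+\bar a$, where $a=\pm g(1-z^{\pm1})$, and either overall sign can be obtained. Here the crossing changes determine the nonconstant coefficients, and the framing determines the constant one.

By repeating the move we can add $a+\bar a$ for any $a\in(1-z)\Lambda$. Take $a=H(z)(w-1)$. ∎

Let $V$ be the oriented $4$-manifold obtained from $S^1\times B^3$ by attaching a $2$-handle along $\gamma$. Then $\partial V\cong S^1\times S^2$, and $\pi_1(\partial V)\to\pi_1(V)=\langle w\rangle$ is an isomorphism. Choose coordinates $(\theta,x)\in(\mathbb R/\mathbb Z)\times S^2$ on $\partial V$, and a map $\kappa:V\to S^1$ which extends $\theta$ and has degree one on $w$.

The annulus $A$ is properly embedded in $V$, and we now regard $K$ as a link in $\partial V$. Projection along the diameter is a map $S^1\times B^3\to\mathbb C$ with zero set $A$. It has winding number zero on $\gamma$, so it extends to a smooth map
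$$f:V\to\mathbb C$$
with zero set $A$. Zero is a regular value of $f$ and of $f_0=f|\partial V$. The winding number of $f$ is $1$ on $z$ and $0$ on $w$.

**Lemma 4.2.** *If $\mathcal M$ is a $\Lambda$-module annihilated by $\Phi(z)$, then $H_*(\partial V\setminus K;\mathcal M)=0$.*

*Proof.* Both $z-1$ and $\lambda$ act invertibly on $\mathcal M$, because $\Phi(1)=1$ and $\lambda\equiv1\pmod\Phi$.

Let $E$ be the exterior of $A$ in $V$. It is the trace of the surgery on $\gamma$, a relative cobordism from $T^2\times I$ to the exterior $E_K$ of $K$ in $\partial V$. Thus $E\simeq T^2\vee S^2$, and the sphere has equivariant self-intersection $\lambda$.

Since $z-1$ is invertible, $H_*(T^2;\mathcal M)=0$. Hence $H_*(E;\mathcal M)$ is a copy of $\mathcal M$ in degree $2$. So is $H_*(E,E_K;\mathcal M)$, as $E$ is obtained from $E_K\times I$ by attaching the dual $2$-handle. The map between these groups is multiplication by $\lambda$, which is an isomorphism. ∎

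## 5. A hypersurface homeomorphic to $\mathbb R^5$

This section provides the local model for the example near its wild circles.

Define $\varphi:\mathbb R^3\to\mathbb C$ by $\varphi(0)=0$ and
$$\varphi(\xi)=|\xi|^{pq}f_0\bigl(-\log|\xi|,\ \xi/|\xi|\bigr).$$
This function is $C^1$, is smooth away from $0$, and satisfies $\varphi(e\xi)=e^{pq}\varphi(\xi)$. The space $\mathbb R^3\setminus\{0\}$ is thereby identified with the universal cover of $\partial V$. The zero set of $\varphi$ in it is the preimage $\widetilde K$ of $K$. Let
$$Z=\{(\xi,u,v)\in\mathbb R^3\times\mathbb C^2 \mid u^q+v^p=\varphi(\xi)\}.$$
By the implicit function theorem, $Z\setminus\{0\}$ is an oriented $C^1$ manifold of dimension five.

We use the following properties of $g(u,v)=u^q+v^p$ [10, §9]. The curve $g^{-1}(0)$ is homeomorphic to $\mathbb C$. Over $\mathbb C\setminus\{0\}$, the map $g$ is a bundle whose fiber is a connected open surface. The monodromy on the first homology of the fiber has characteristic polynomial
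$$\frac{(z^{pq}-1)(z-1)}{(z^p-1)(z^q-1)}=\Phi(z).$$

**Lemma 5.1.** *$Z\setminus\{0\}$ has the integral homology of $S^4$.*

*Proof.* Let $\pi:Z\to\mathbb R^3$ be the projection and put $\Omega=\mathbb R^3\setminus\varphi^{-1}(0)$. Base change for direct images with compact supports gives $R^i\pi_!\mathbb Z=\varphi^*R^ig_!\mathbb Z$. These sheaves vanish unless $i$ is $1$ or $2$.

The sheaf $R^2g_!\mathbb Z$ is constant with stalk $\mathbb Z$. Indeed, it is unchanged by deleting the origin of $\mathbb C^2$, after which $g$ is a submersion with connected oriented fibers.

The sheaf $R^1\pi_!\mathbb Z$ is the extension by zero of a local system $\mathcal L$ on $\Omega$. Its stalk is the first homology of the generic fiber of $g$, and so is annihilated by $\Phi(z)$. Now $\Omega$ is the infinite cyclic cover of $\partial V\setminus K$ determined by $\kappa$. Poincaré duality and Lemma 4.2 give
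$$H^i_c(\Omega;\mathcal L)\cong H_{3-i}(\Omega;\mathcal L)\cong H_{3-i}\bigl(\partial V\setminus K;\mathcal L\otimes\mathbb Z[w^{\pm1}]\bigr)=0.$$

The Leray spectral sequence now shows that $H^*_c(Z)$ is $\mathbb Z$ in degree $5$ and zero otherwise. Hence $H_c^*(Z\setminus\{0\})$ is $\mathbb Z$ in degrees $1$ and $5$ and zero otherwise. Apply Poincaré duality in $Z\setminus\{0\}$. ∎

**Lemma 5.2.** *$Z\setminus\{0\}$ is simply connected.*

*Proof.* The complement of $\pi^{-1}(\Omega)$ in $Z\setminus\{0\}$ is a closed union of finitely many submanifolds of codimension at least two. Thus $\pi_1(\pi^{-1}\Omega)$ maps onto $\pi_1(Z\setminus\{0\})$.

The space $\pi^{-1}(\Omega)$ is a bundle over $\Omega$ with connected fiber. Since $\mathbb R^3\setminus\{0\}$ is simply connected, $\pi_1(\Omega)$ is normally generated by meridians of $\widetilde K$. Therefore $\pi_1(\pi^{-1}\Omega)$ is normally generated by the loops in one fiber together with closed lifts of small meridians.

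Near a point of $\widetilde K$, use $\varphi$ as a coordinate to identify a neighborhood with $\mathbb R\times D$, where $D\subseteq\mathbb C$ is a small open disc about $0$. Its preimage in $Z\setminus\{0\}$ is $\mathbb R\times g^{-1}(D)$, which is contractible by weighted scaling of $u$ and $v$. This preimage contains whole fibers, and it contains every lift of a small meridian. So all the normal generators die. ∎

**Proposition 5.3.** *$Z$ is homeomorphic to $\mathbb R^5$.*

*Proof.* By the two lemmas, $Z\setminus\{0\}\simeq S^4$. The map
$$\tau(\xi,u,v)=(e\xi,e^pu,e^qv)$$
generates a free, proper, cocompact, orientation preserving action of $\mathbb Z$ on $Z\setminus\{0\}$. The quotient is a closed $C^1$ manifold, hence a smooth one, and is homotopy equivalent to $S^1\times S^4$.

A closed smooth $5$-manifold homotopy equivalent to $S^1\times S^4$ is diffeomorphic to it [15]. Hence $Z\setminus\{0\}\cong\mathbb R\times S^4$. The space $Z$ is obtained by compactifying one of the two ends with a point. ∎

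## 6. The six-dimensional example

The purpose of this section is to prove the following result.

**Theorem 6.1.** *There are a closed connected oriented $6$-manifold $X$, an orientation preserving homeomorphism $T$ of $X$ of period $p$, and a connected finite $4$-complex $P$ with a map to $S^1$, such that:*

1. *$T$ is locally linear outside two circles;*
2. *the fixed set of $T$ maps to $P\sqcup P$ by an isomorphism on mod $p$ cohomology;*
3. *the $p$-fold cover $\widetilde P$ pulled back from $S^1$ is connected, and $H^4(P;\mathbb Q)\cong H^4(\widetilde P;\mathbb Q)\cong\mathbb Q$;*
4. *$\sigma(P)=q$ and $\sigma(\widetilde P)<pq$.*

*Proof.*

*Step 1 (Spinning the link onto a circle).* Choose a collar of $\partial V$ with coordinates $(\theta,x,t)$, $-1<t\le0$, in which $A$ is a product. After an adjustment which preserves its zero set, we may assume that near $\partial V$
$$f(\theta,x,t)=e^{-pqt}f_0(\theta,x).$$
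Attach $\partial V\times[0,\infty)$ to $V$ and extend $f$ by the same formula. Identify this external collar with $S^1\times(B^3\setminus\{0\})$ by
$$(s,y)=(\theta-t,\ e^{-t}x).$$
Adding the circle $J=S^1\times\{0\}$ gives a closed oriented $4$-manifold $B=V\cup(S^1\times B^3)$.

In the new coordinates
$$f(s,y)=|y|^{pq}f_0\bigl(s-\log|y|,\ y/|y|\bigr)=e^{pqs}\varphi(e^{-s}y). \tag{$*$}$$
Thus $f$ extends by zero on $J$ to a $C^1$ function on $B$. Its zero set consists of $J$ and an open annulus whose ends spiral onto $J$.

*Step 2 (The manifold and the homeomorphism).* Let
$$X^\circ=\{(b,u,v)\in B\times\mathbb C^2\mid u^q+v^p=f(b)\},\qquad T(b,u,v)=(b,u,e^{2\pi i/p}v).$$
Outside the circle $J\times\{0\}$, the space $X^\circ$ is an oriented $C^1$ manifold of dimension six. There $T$ is an orientation preserving $C^1$ diffeomorphism, and so is locally linear.

Let $s$ range over a short open interval and let $|y|<1$. By $(*)$, the map
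$$(s,y,u,v)\longmapsto\bigl(s,\ (e^{-s}y,\ e^{-ps}u,\ e^{-qs}v)\bigr)$$
identifies the corresponding part of $X^\circ$ with an open subset of $\mathbb R\times Z$. Proposition 5.3 now shows that $X^\circ$ is a topological manifold everywhere. It is orientable because the complement of a circle in it is orientable.

Choose $R$ with $R^p>\max|f|$ and let $X^+=X^\circ\cap\{|v|\le R\}$. This space is compact and connected. Near $|v|=R$ we have $u\ne0$, so there $X^\circ$ is a covering space of the product of $B$ with an annulus. Hence $X^+$ is a manifold with boundary, and $T$ acts freely near the boundary.

Let $X$ be the double of $X^+$, with the doubled homeomorphism $T$. Then (1) holds. The fixed set of $T$ consists of two copies of
$$F=\{(b,u)\in B\times\mathbb C\mid u^q=f(b)\}.$$

*Step 3 (A finite model for the fixed set).* The part of $F$ over $V$ is the $q$-fold cyclic cover $W$ of $V$ branched along $A$. It is a compact connected oriented smooth $4$-manifold. Put $L=\partial W$, and continue to write $\kappa:W\to S^1$ and $\theta:L\to S^1$ for the induced maps.

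The remainder of $F$ is the compact set
$$F_\infty=(L\times[0,\infty))\cup J.$$
The function $\theta-t$ extends continuously over it, and equals $s$ on $J$.

Let $\operatorname{cyl}(\theta)$ be the mapping cylinder of $\theta:L\to S^1$, with $L$ at level $0$, and put
$$P=W\cup_L\operatorname{cyl}(\theta).$$
Up to homotopy, $P$ is a finite $4$-complex, and $\kappa$ extends over it.

Define $\rho:F\to P$ to be the identity on $W$ and the quotient map on $L\times[0,1]$. For $t\ge1$ let $\rho(\ell,t)=\theta(\ell)-t\in S^1=\mathbb R/\mathbb Z$, and on $J$ let $\rho(s)=s$. Then $\rho$ is continuous.

With any coefficients,
$$H^*(F_\infty,J)=H^*_c(L\times[0,\infty))=0.$$
Since $\rho$ carries $J$ homeomorphically onto the base of the mapping cylinder, $\rho:F_\infty\to\operatorname{cyl}(\theta)$ induces an isomorphism on cohomology. By the Mayer–Vietoris sequence, so does $\rho:F\to P$. This proves (2).

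*Step 4 (The signatures).* For $m\ge1$, let $W_m\subseteq P_m$ be the $m$-fold covers pulled back by $\kappa$. They are connected. The space $P_m$ is the union of $W_m$ with a space homotopy equivalent to a circle. Therefore
$$H^i(W_m,\partial W_m;\mathbb Q)\to H^i(P_m;\mathbb Q)$$
is onto for $i=2$ and an isomorphism for $i=4$. This proves (3), and it shows that $\sigma(P_m)$ is the absolute value of the signature of $W_m$.

The part of $W_m$ over the original $S^1\times B^3\subseteq V$ is again a copy of $S^1\times B^3$. The rest consists of $qm$ two-handles, attached along the lifts of $\gamma$. Hence $H_2(W_m)$ has as a basis the $qm$ lifts of the sphere in the proof of Lemma 4.2.

The intersection form of $W_m$ is thus given by the image of $\lambda$ in $\mathbb Z[\mathbb Z/q\times\mathbb Z/m]$. Its eigenvalues are
$$\lambda(\zeta,\omega)=1-H(\zeta)\,|1-\omega|^2,\qquad \zeta^q=\omega^m=1.$$

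For $m=1$ all $q$ eigenvalues equal $1$, so $\sigma(P)=q$.

For $m=p$ there are $pq$ eigenvalues, and those with $\zeta=1$ are positive. Some $p$th root of unity $\omega$ satisfies $|1-\omega|^2\ge3$. For this $\omega$ and any $\zeta\ne1$ the eigenvalue is negative, because $H(\zeta)\ge1$. The form is therefore indefinite, and $\sigma(\widetilde P)<pq$. This proves (4). ∎

## 7. Proof of the main result

We now combine the example with the obstruction. The following statement contains Theorem 1.1.

**Theorem 7.1.** *Let $G$, $C$, $p$ and $n$ be as in Theorem 1.1. There is an effective action of $G$ on a closed connected $n$-manifold $M$, locally linear outside finitely many circles, such that for every sufficiently close action the fixed set of $C$ is not of finite local type.*

*Proof.* Let $X$, $T$ and $P$ be given by Theorem 6.1, and let a generator of $C$ act on $X$ by $T$. If $n=6$, put $X_1=X$. If $n>6$, put $X_1=X\times S^{n-6}$, where $C$ acts linearly on the sphere with exactly two fixed points. The parity assumption makes this possible.

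Choose a closed connected oriented $n$-manifold with a free orientation preserving action of $G$. A suitable regular cover of a connected sum of copies of $S^1\times S^{n-1}$ will do. Let $M$ be its equivariant connected sum with $G\times_CX_1$ along a free orbit.

Then $M$ is connected, and the action is effective and locally linear outside finitely many circles. When $p$ is odd, all the actions involved preserve orientation, and we form the sum so that $M$ is oriented. The fixed set of $C$ in $M$ is a nonempty finite disjoint union of copies of the fixed set of $T$. So it maps by a mod $p$ cohomology isomorphism to a disjoint union of copies of $P$.

By Proposition 3.1, the same is true of the fixed set $F'$ of $C$ for every sufficiently close action. Suppose that $F'$ is of finite local type. Then it has a component $Y$, of finite local type, with a map $Y\to P$ inducing an isomorphism on mod $p$ cohomology. Let $\widetilde Y\to\widetilde P$ be the induced map of $p$-fold covers.

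The module $\mathbb F_p[\mathbb Z/p]$ has a filtration whose quotients are trivial modules. By the five lemma, $\widetilde Y\to\widetilde P$ also induces an isomorphism on mod $p$ cohomology. In particular, $\widetilde Y$ is connected.

All four spaces have finitely generated integral homology. The mapping cones of the two maps therefore have finite reduced homology, and both maps induce isomorphisms of rational cohomology rings. By Theorem 6.1,
$$\sigma(Y)=q,\qquad \sigma(\widetilde Y)<pq.$$

On the other hand, $H^4(Y;\mathbb Q)\ne0$ and $H^i(Y;\mathbb F_p)=0$ for $i>4$. Proposition 2.2 gives $\sigma(\widetilde Y)=pq$, a contradiction. ∎

**Remark 7.2.** The theorem does not decide whether tame actions are dense in dimensions four and five, or in odd dimensions for groups of odd order. Nor does it treat actions on spheres. There the fixed set of $C$ is a mod $p$ cohomology sphere, and the obstruction used here vanishes.
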